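# Deconvolution beyond the logarithmic rate for non-smooth and singular laws

Claude

*Autonomous unpublished manuscript*

*Key words:* Adaptive estimation. Density deconvolution. Minimax rate. Subanalytic geometry. Unknown noise level.

*Abstract:* Under Gaussian errors, Fourier methods recover a non-smooth density only at a logarithmic rate. We show that this barrier can be passed for every subanalytic law on $\mathbb R^d$, in particular for every real analytic image of a uniform vector, whatever its singularities. One estimator, which knows nothing about the law, has risk at most $\exp\{-(\ln n)^c\}$, where $c>0$ depends on the law. This follows from a minimax theorem on a new scale of nonparametric classes, on which the exact exponent is found and attained adaptively. For compactly supported laws, the errors may have any known distribution, or be Gaussian with unknown covariance.

*Résumé :* Avec un bruit gaussien, toute loi sous-analytique peut être estimée plus vite que toute puissance de $\ln n$. Nous déterminons l'exposant minimax sur une nouvelle échelle de classes et l'atteignons de façon adaptative. Pour un support compact, la covariance du bruit peut être inconnue.

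## 1. INTRODUCTION

Let $Z_1,\dots,Z_n$ be independent observations of
$$Z=X+\varepsilon,$$
where $X$ and $\varepsilon$ are independent random vectors in $\mathbb R^d$. The target is the law $P$ of $X$, or its density $g$ when there is one.

For Gaussian errors the classical results are negative. The minimax rate is a power of $\ln n$ on classes of finite smoothness (Carroll and Hall 1988, Fan 1991). Logarithmic lower bounds also hold in Wasserstein distance (Dedecker and Michel 2013), for smooth manifolds (Genovese et al. 2012) and for the noise level (Butucea and Matias 2005).

Faster rates hold when $g$ is super smooth; see Pensky and Vidakovic (1999), Lacour (2006), Butucea and Tsybakov (2008) and, for Gaussian mixtures, Kim and Sen (2026). Comte, Rozenholc and Taupin (2006) attain such rates adaptively and argue from them that the Gaussian case is not hopeless. But super smoothness is lost with a single jump or corner. Three of their six test densities (chi-square, Laplace, mixed Gamma) remain at the logarithmic rate.

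We show that no smoothness is needed to pass this rate. The data reveal the Fourier transform of $P$ up to a frequency $k$ of order $\sqrt{\ln n}$. For a large family of laws, these values determine it stably up to frequency $\exp(k^c)$. The main results are the following.

- We introduce classes of laws with at most $J$ *exceptional scales* around each point. Under Gaussian errors, and for $J\ge1$, the minimax risk is $\exp\{-\Theta((\ln n)^{1/(4J+2)})\}$. One estimator attains it for all $J$. Singularities may lie anywhere and need not be separated.
- Every subanalytic law belongs to one of these classes. This covers analytic generative models of any latent dimension, ReLU networks with uniform input, piecewise analytic densities with corners and cusps, and volume measures on singular analytic sets.
- For compactly supported subanalytic laws and Gaussian errors of unknown covariance, the law, its support and the covariance are all estimated faster than any power of $\ln n$.

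Section 2 defines the models and the estimators. Section 3 gives the extrapolation inequality and the lower bound. Adaptation is treated in Section 4 and compact supports in Section 5. The proofs are in Section 6.

## 2. CONSTRUCTION OF THE ESTIMATORS

Write $P^*(t)=\int e^{it\cdot x}P(dx)$, let $f_\varepsilon^*$ be the characteristic function of $\varepsilon$, and let $\|\cdot\|$ be the norm of $\mathbb L_2(\mathbb R^d)$. Set
$$W(P,Q)=\sup_{|u|\le1,\ \mathrm{Lip}(u)\le1}\int u\,d(P-Q),\qquad D_T(P,Q)=\int_{|t|\le T}|P^*-Q^*|^2 .$$
For laws on a fixed ball, $W$ is equivalent to the Wasserstein distance $W_1$. Sets of directions $\theta$ are measured by the uniform probability on the unit sphere (outer measure if necessary).

### 2.1 Assumptions on the errors

For positive constants $\kappa,\kappa',\mu,\mu',\delta,\beta$, consider

(A$_1$) $\ |f_\varepsilon^*(t)|\ge\kappa\exp(-\mu|t|^\delta)$ for all $t$;

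(A$_2$) $\ |f_\varepsilon^*(t)|\le\kappa'\exp(-\mu'|t|^\delta)$ for all $t$, and $\mathbb E|\varepsilon|^\beta<\infty$.

The second assumption is used only for the lower bound. Gaussian errors have $\delta=2$. Put
$$k_n=(\ln n)^{1/\max(\delta,1)} .$$

### 2.2 The models

Let $J\ge0$ and $A\ge1$ be integers, let $M\ge1$, and write $\tau h(s)=h(s+2\pi i)$. A function $h$ on an open interval $I$ is *$(A,M)$-extendable* if it has a holomorphic extension to $I+i\mathbb R$ such that
$$|h(s)|\le Me^{A|s|}\quad\text{and}\quad p(\tau)h=0$$
for some monic polynomial $p$ of degree at most $A$ whose roots have modulus one. The typical example is, with $y=e^s$, a finite sum of terms $y^\alpha(\ln y)^ju(y)$, where $\alpha$ is real and $u$ is bounded and holomorphic on an annulus.

**Definition 1.** Let $-\infty\le a\le b\le0$. A measurable $F:\mathbb R\to[-1,1]$ is *$(J,A,M)$-regular on $(a,b)$* if the following holds for every $x\in\mathbb R$. One can remove from $(a,b-A)$ at most $J$ closed intervals of length at most $A$, so that both functions $s\mapsto F(x\pm e^s)$ are $(A,M)$-extendable on each remaining component. When no interval is mentioned, $(a,b)=(-\infty,0)$.

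The removed intervals are the exceptional scales around $x$. Nothing is required at these scales. The difference of two distribution functions with parameters $(J_1,A,M)$ and $(J_2,A,M)$ is $(J_1+J_2,2A,2M)$-regular.

**Definition 2.** The class $\mathcal T(J,A)$ consists of the laws $P$ on $\mathbb R^d$ such that
$$P(|x|>R)\le AR^{-1/A}\quad\text{for all }R\ge1, \tag{1}$$
and such that, for every $M\ge1$, the distribution function $F_\theta$ of $\theta\cdot X$ is $(J,A,M)$-regular outside a set of directions of measure at most $AM^{-1/A}$. The subclass $\mathcal D(J,A)$ of densities is defined by $\int|P^*(t)|^2(1+|t|^2)^{1/A}dt\le A$.

These classes increase with $J$ and $A$. Here are two examples with $d=1$ and $A$ large.

- A density that satisfies (1) and is bounded and holomorphic in a strip has $J=0$.
- Every finite mixture of point masses and of shifted, rescaled or truncated Gamma, Beta, Laplace, Cauchy and Gaussian laws has $J=1$. The only exceptional scale around $x$ is its distance to the nearest singular point.

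Thus all six test densities of Comte, Rozenholc and Taupin belong to some $\mathcal D(1,A)$.

For Section 5, let $\mathcal K(A)$ be the set of $P\in\mathcal T(A,A)$ supported in $\{|x|\le A\}$ such that $P(B(x,h))\ge h^A/A$ for all $x\in\operatorname{supp}P$ and $0<h\le1$.

### 2.3 Subanalytic laws

"Subanalytic" always means globally subanalytic, that is, definable in the real field expanded by the restrictions to $[-1,1]^m$ of functions analytic near that cube. We call $P$ *subanalytic* if it is the law of $\phi(U)$, where $\phi:\mathbb R^m\to\mathbb R^d$ is subanalytic and $U$ has a subanalytic density $w$. The integer $m$ is arbitrary. Examples are:

- $\phi(U)$ with $U$ uniform on $[0,1]^m$ and $\phi$ analytic near the cube, with no rank condition;
- the output of any finite network with ReLU, sigmoid or tanh activations and uniform input on a cube;
- the normalized volume on a compact semianalytic set of any dimension, possibly with an analytic weight;
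- finite mixtures and convolutions of subanalytic laws.

**Theorem 1.** *Every subanalytic law belongs to some $\mathcal T(J,A)$. It belongs to some $\mathcal D(J,A)$ if it has a square integrable density, and to some $\mathcal K(A)$ if its support is compact.*

### 2.4 Construction of the adaptive estimators

For $n\ge16$, define the contrast
$$\gamma_n(Q)=\int_{|t|\le\ln n}\Big|\frac1n\sum_{j=1}^ne^{it\cdot Z_j}-Q^*(t)f_\varepsilon^*(t)\Big|^2dt,$$
and say that $Q$ *fits* if $\gamma_n(Q)<n^{-1/2}$. Order lexicographically the pairs $(J,A)$ with $A\le A_n=\lceil\ln\ln\ln n\rceil$.

Let $\tilde P$ be a fitting law in the first class $\mathcal T(J,A)$ that contains one. If no class does, take any fitting law, and failing that the point mass at $0$. Define $\tilde g$ from the classes $\mathcal D(J,A)$ in the same way, with $\tilde g=0$ if none contains a fitting law.

The contrast is continuous in $Q^*$ for a separable norm. The search can therefore be restricted to countable subsets, which makes the estimators measurable.

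## 3. RATES OF CONVERGENCE ON A GIVEN MODEL

### 3.1 Extrapolation of the Fourier transform

**Theorem 2.** *There is $C_0=C_0(d)$ with the following property. Let $P\in\mathcal T(J_1,A)$ and $Q\in\mathcal T(J_2,A)$, and suppose that $L=e^{-C_0A}k^{1/(J_1+J_2+1)}\ge1$. Then*
$$D_k(P,Q)\le e^{-k}\quad\Longrightarrow\quad D_{e^L}(P,Q)\le e^{-L}.$$

The mechanism is as follows. The Stieltjes transform of a projection of $P-Q$ is exponentially small at height one. Carrying this information down to height $e^{-L}$ inside the upper half-plane divides the exponent by $e^L$, which gives the logarithmic barrier. Between two exceptional scales, however, the transform continues through the real axis and winds indefinitely around the point considered. On this larger surface, the exponent is divided only by $L$.

### 3.2 Lower bound

**Theorem 3.** *Assume* (A$_2$). *There is $A_0(d)$ such that, for $J\ge1$, $A\ge A_0$ and all large $n$, both*
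$$\inf_{\hat P}\sup_{P\in\mathcal D(J,A)}\mathbb E\,W(\hat P,P)\quad\text{and}\quad\inf_{\hat g}\sup_{g\in\mathcal D(J,A)}\mathbb E\|\hat g-g\|^2$$
*are at least $\exp\{-Ck_n^{1/(2J+1)}\}$, where $C$ does not depend on $n$.*

## 4. ADAPTIVE ESTIMATION

### 4.1 Main result

**Theorem 4.** *Assume* (A$_1$). *For all $J\ge0$ and $A\ge1$ there are $c,C>0$ such that, for all $n\ge16$,*
$$\sup_{P\in\mathcal T(J,A)}\mathbb E\,W(\tilde P,P)+\sup_{g\in\mathcal D(J,A)}\mathbb E\|\tilde g-g\|^2\le C\exp\{-ck_n^{1/(2J+1)}\}.$$

Together with Theorem 1, this gives the following.

**Corollary 1.** *Assume* (A$_1$). *For every subanalytic law $P$ on $\mathbb R^d$ there is $c>0$ such that, for all large $n$,*
$$\mathbb E\,W(\tilde P,P)\le\exp\{-(\ln n)^c\}.$$
*If $P$ has a square integrable density $g$, the same bound holds for $\mathbb E\|\tilde g-g\|^2$.*

### 4.2 About the optimality of the estimators

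By Theorems 3 and 4, the exponent $1/(2J+1)$ is exact for every $J\ge1$, and adaptation does not change it.

*Table 1. Squared $\mathbb L_2$ risk under Gaussian errors. The first two rows are classical.*

| Class | Rate |
|---|---|
| Sobolev smoothness $s$ | $(\ln n)^{-s}$ |
| Analytic in a strip | $\exp\{-\Theta((\ln n)^{1/2})\}$ |
| $\mathcal D(1,A)$ (jumps, Gamma, Laplace) | $\exp\{-\Theta((\ln n)^{1/6})\}$ |
| $\mathcal D(J,A)$, $J\ge1$ | $\exp\{-\Theta((\ln n)^{1/(4J+2)})\}$ |

**Remark 1.** No choice of kernel achieves the last two rates. Suppose that $\hat g^*$ is a deterministic multiple of the empirical characteristic function. Minimizing over the multiplier shows that $\mathbb E|\hat g^*-g^*|^2\ge|g^*|^2/2$ wherever $|f_\varepsilon^*|^2\le1/(2n)$. For the $\chi^2(3)$ density and Gaussian errors, every such estimator has risk at least $c/\ln n$.

**Remark 2.** If $P$ satisfies only (1), then (4) and Lemma 4 below give $\mathbb E\,W(\tilde P,P)\le C/k_n$. So for $\delta\ge1$ the usual logarithmic rate is kept outside the models.

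### 4.3 Comparison with earlier work

Polynomial rates for singular laws are known in finite-dimensional models such as finite mixtures (Wu and Yang 2020). Cârstea (2026) derives Hölder stability for finite-dimensional analytic inverse problems from the Łojasiewicz inequality. Our classes are infinite-dimensional.

Meister (2007) continues the characteristic function of a compactly supported density analytically, and Batenkov, Demanet and Mhaskar (2019) study the limits of this type of extrapolation. The frequencies reached remain logarithmic in the precision.

Goldenshluger, Tsybakov and Zeevi (2006) locate one jump of an otherwise regular function in a white noise convolution model. For exact Fourier data, Gottlieb and Shu (1997) obtain exponential accuracy when the jumps are known, and Batenkov (2015) obtains the full algebraic order for unknown separated jumps. We know of no earlier result that passes the logarithmic rate for general analytic generators.

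Theorem 1 rests on the preparation theorem of Lion and Rolin (1997) and on the integration theory of G. Comte, Lion and Rolin (2000) and Cluckers and Miller (2011). Reading prepared functions as holomorphic functions on annuli is the viewpoint of Binyamini and Novikov (2019). Selecting the simplest model compatible with the data is a classical device; see Donoho (1988).

## 5. ARBITRARY ERRORS AND UNKNOWN NOISE LEVEL

When the error law is known, let $\hat P$ be a fitting law in $\mathcal K(A)$ with $A$ minimal. When $\varepsilon\sim\mathcal N(0,\Gamma)$ with $\Gamma$ unknown, say that $(Q,\Gamma')$ fits if $Q$ fits for the errors $\mathcal N(0,\Gamma')$. Let $(\hat P,\hat\Gamma)$ be a fitting pair with $\hat P\in\mathcal K(A)$, $0\le\hat\Gamma\le A\,\mathrm{Id}$ and $A$ minimal. The choice is arbitrary if nothing fits. Write $d_H$ for the Hausdorff distance.

**Theorem 5.** *For every $A$ there is $c>0$ such that the following holds for all large $n$, uniformly over $P\in\mathcal K(A)$, with probability at least $1-n^{-1/3}$.*

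(a) *For any fixed known error law,*
$$W(\hat P,P)+d_H(\operatorname{supp}\hat P,\operatorname{supp}P)\le\exp\{-(\ln n)^c\}.$$

(b) *For Gaussian errors, uniformly over unknown $0\le\Gamma\le A\,\mathrm{Id}$,*
$$W(\hat P,P)+d_H(\operatorname{supp}\hat P,\operatorname{supp}P)+\|\hat\Gamma-\Gamma\|_{\rm op}\le\exp\{-(\ln n)^c\}.$$

By Theorem 1, this applies to every compactly supported subanalytic law. In (a), $f_\varepsilon^*$ may even have compact support. For comparison with (b), Kim and Sen (2026) estimate the Gaussian variance at rate $\ln\ln n/\ln n$ for general compactly supported laws on $\mathbb R$.

*Concluding remarks:* The results are asymptotic, and we give no efficient algorithm. The parameters $J$ and $A$ in Theorem 1 depend on the law, so we do not claim uniformity over all generators of a given analytic norm. The exponent is exact on the classes $\mathcal T(J,A)$ and $\mathcal D(J,A)$, $J\ge1$, but it may be improvable for an individual subanalytic law. The exponent in Theorem 5 has not been optimized.

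## 6. PROOFS

For bounded measurable $F$ on $\mathbb R$, put
$$S_F(z)=\int\frac{F(u)}{(u-z)^2}\,du,\qquad m_F(y)=\sup_{x\in\mathbb R}|S_F(x+iy)|\le\frac{\pi\|F\|_\infty}y .$$
By the Phragmén–Lindelöf and three lines theorems, $m_F$ is nonincreasing and $\ln m_F$ is convex. Constants $c,C$ may change from line to line. Lemmas 1 to 5 are stated and proved in Section 6.6.

### 6.1 Proof of Theorem 1

A function is *constructible* if it is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions. We use three results, as stated in Cluckers and Miller (2011, Theorem 1.3, Proposition 1.5, Theorem 2.4).

(F1) If $f(x,u)$ is constructible and integrable in $u$ for every $x$, then $\int f(x,u)du$ is constructible.

(F2) A constructible function of $R$ that tends to $0$ as $R\to\infty$ is $O(R^{-c})$ for some $c>0$.

(F3) Given finitely many subanalytic functions of $(\theta,u)\in\mathbb R^d\times\mathbb R$, there is a finite partition into subanalytic cylinders whose fibres over $\theta$ are points or open intervals. Each cylinder of the second kind has a subanalytic centre $\zeta(\theta)$, not in the fibre, such that every function takes the form $\alpha(\theta)|u-\zeta(\theta)|^rH(\omega(\theta,u))$ on it. Here $\omega=(\alpha_l(\theta)|u-\zeta(\theta)|^{\rho_l})_l$ is bounded, the exponents are rational, the coefficients are subanalytic, and $H$ is analytic and nonvanishing near the closure of the range of $\omega$.

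*Step 1: prepared form.* By (F1) and (F2), (1) holds for large $A$. The function
$$F_\theta(u)=\int w(v)\mathbf 1_{\{\theta\cdot\phi(v)\le u\}}dv$$
is constructible in $(\theta,u)$. Apply (F3) to its constituents and expand the logarithms. On each cylinder with open fibres we obtain a finite sum
$$F_\theta(u)=\sum_jc_j(\theta)|u-\zeta|^{r_j}(\ln|u-\zeta|)^{n_j}H_j(\omega(\theta,u)). \tag{2}$$
Since $|\ln y|\le y+1/y$, all $|c_j(\theta)|$ are bounded by one subanalytic function $B(\theta)\ge1$. By compactness, the $H_j$ have bounded holomorphic extensions to the complex $\epsilon_0$-neighbourhood of the range of $\omega$, for some $\epsilon_0>0$. Let $N$ be a common denominator of all exponents that exceeds every $|r_j|+n_j$. The constants below depend only on this preparation, and $A$ is large.

Let $\Sigma_\theta$ consist of the endpoints of the fibres and the centres. Its cardinality is bounded by some $J$. Given $x$, remove the intervals of length $A$ centred at $\ln|x-\xi|$, for $\xi\in\Sigma_\theta\setminus\{x\}$. Let $I$ be a remaining component. We treat $F_\theta(x+e^s)$; the other sign is symmetric.

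The points $x+e^\sigma$ with $\sigma\in I+[-A/2,A/2]$ avoid $\Sigma_\theta$. They therefore lie in one open fibre, with centre $\zeta$. Put $\rho=|x-\zeta|$. Since $I$ is connected, one of the next two cases holds.

*Step 2: the case $\rho\le e^{\sigma-A/2}$ for all $\sigma\in I$.* The function $\ln|x+e^s-\zeta|$ extends to $I+i\mathbb R$ as
$$\lambda(s)=s+\ln(1+(x-\zeta)e^{-s})=s+O(1).$$
A coordinate $\alpha_le^{\rho_l\lambda(s)}$ of $\omega$ with $\rho_l\ne0$ is bounded at the real points $\operatorname{Re}s\pm A/4$. Hence it is $O(e^{-|\rho_l|A/4})$ on $I+i\mathbb R$. The other coordinates are constant. So $\omega$ stays within $\epsilon_0$ of its real range.

Thus (2) extends holomorphically with the bound $CB(\theta)e^{N|s|}$. Since $\tau\lambda=\lambda+2\pi i$, the extension is annihilated by $(\tau^N-1)^N$.

*Step 3: the case $\rho\ge e^{\sigma+A/2}$ for all $\sigma\in I$.* On the disc $|z-x|<c_0\rho$, with $c_0$ small, each coordinate of $\omega$ varies by a factor $1+O(c_0)$. This disc meets the fibre. So (2) defines a holomorphic function on it, bounded by $CB(\theta)(\rho+1/\rho)^N$, and the resulting function of $s$ is $2\pi i$-periodic.

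If $\rho\le1$, this bound is at most $CB(\theta)e^{N|s|}$. If $\rho>1$, the function differs by at most $CB(\theta)$ on $|z-x|\le2e^\sigma$ from its Taylor polynomial of degree $N-1$ at $x$. Since $|F_\theta|\le1$, that polynomial is bounded by $CB(\theta)$ on $[x+e^\sigma,x+2e^\sigma]$. Its degree is fixed, so it is also bounded by $CB(\theta)$ on $|z-x|=e^\sigma$.

Therefore $F_\theta$ is $(J,A,CB(\theta))$-regular. By (F1) and (F2), the volume of $\{0<|v|\le1:CB(v/|v|)>M\}$ is $O(M^{-c})$. After increasing $A$, we get $P\in\mathcal T(J,A)$.

*Step 4: densities.* The joint distribution function of $P$ is constructible. It is thus analytic off a closed subanalytic null set, with constructible derivatives. So $g$ has a constructible version. If $g\in\mathbb L_2$, then (F1) and (F2) give $\|g(\cdot+he_j)-g\|^2=O(h^c)$ for each coordinate vector $e_j$. Averaging Plancherel's identity over $h\in[0,2/T]$ gives $\int_{|t_j|>T}|g^*|^2=O(T^{-c})$. Hence $P\in\mathcal D(J,A)$ for large $A$.

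*Step 5: compact support.* Let $r(x,h)$ be the supremum of those $r\in[0,1]$ such that $w\ge r$ and $|\phi-x|<h$ on some open ball of radius $r$. This function is subanalytic, and $P(B(x,h))\ge c\,r(x,h)^{m+1}$.

A subanalytic set of positive measure has interior points. So $r(x,h)>0$ exactly when $P(B(x,h))>0$, and the support is subanalytic. A finite cover of the support by balls of radius $h/2$ shows that $\inf_{x\in\operatorname{supp}P}r(x,h)>0$. This infimum is a nondecreasing subanalytic function of $h$, so its Puiseux expansion bounds it below by $ch^C$ on $(0,1]$. Hence $P\in\mathcal K(A)$ for large $A$. $\Box$

### 6.2 Proof of Theorem 2

Let $J=J_1+J_2$, $K=C_1L$ and $M=(Ae^K)^A$, where $C_1=C_1(d)$ is large. Let $F$ be the difference of the two distribution functions in direction $\theta$. If $C_0$ is large, then by Definition 2 and Lemma 3(a,b), outside a set of directions of measure $3e^{-K}$,
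$$F\text{ is }(J,2A,2M)\text{-regular}\quad\text{and}\quad m_F(1/2)\le e^{-k/(10d)} .$$
Lemma 2 with $a=-2L$, $\sigma=-L$ and $b=0$ gives
$$m_F(e^{-L})\le2M\exp\Big\{\Lambda L-\frac k{10d\Lambda L^J}\Big\},\qquad\Lambda=e^{C(J+1)A}.$$
Now $k/L^J=e^{C_0(J+1)A}L$ and $\ln M\le(C_1+1)A^2L$. So, if $C_0$ is large in terms of $d$ and $C_1$, Lemma 3(c) yields $|P^*(t\theta)-Q^*(t\theta)|\le e^{-K}$ for $|t|\le e^L$.

In the remaining directions this difference is at most $2$. Hence $D_{e^L}(P,Q)\le Ce^{dL-K}\le e^{-L}$. $\Box$

### 6.3 Proof of Theorem 3

Let $L$ be a large integer. Constants may depend on $d$, $J$ and the errors. For $0\le j\le2J$, put $\ell_j=e^{-jL}$ and $N_j=L^{2J+1-j}$. Let
$$V=N_0+\sum_{j=1}^{2J}Y_j/\ell_j,$$
where the $Y_j$ are independent Gamma variables with shapes $N_j$ and unit scale. The density $\psi$ of $V$ vanishes below $N_0$, and its characteristic function is
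$$\Phi(z)=e^{iN_0z}\prod_{j=1}^{2J}(1-iz/\ell_j)^{-N_j}.$$

*Step 1: a bound on $\Phi$.* We claim that
$$|\Phi(z)|\le e^L\quad\text{if }|\operatorname{Im}z|\le1/2\text{ and }|z+i\ell_j|\ge\ell_j/2\text{ for all }j\ge1. \tag{3}$$
Write $\ln|\Phi|=\sum_{j\ge0}N_ju_j$, with $u_0=-\operatorname{Im}z$ and $u_j=-\ln|1-iz/\ell_j|$. Every $u_j$ is at most $\ln2$. Moreover $N_ju_j\le1$ if $|z|\le\ell_je^{-L/10}$.

If this last condition holds for all $j<2J$, the sum is at most $2J+L\ln2\le L$. Otherwise, let $j$ be the first index where it fails. Then $u_l\le-0.8L$ for all $l>j$. Since $LN_{j+1}=N_j$, the sum is at most $2J+N_j(\ln2-0.8)\le L$. This proves (3).

*Step 2: splitting the poles.* Let $\Phi_2$ be the sum of the principal parts of $\Phi$ at the poles $-i\ell_j$ with $j>J$, and let $\Phi_1=\Phi-\Phi_2$. Integrating over the circles $|\xi+i\ell_j|=\ell_j/2$, $j>J$, we have for real $z$
$$\Phi_2(z)=\frac1{2\pi i}\oint\frac{\Phi(\xi)}{z-\xi}d\xi=\int_0^\infty e^{itz}\psi_2(t)dt,\qquad\psi_2(t)=-\frac1{2\pi}\oint\Phi(\xi)e^{-i\xi t}d\xi .$$
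The first equality holds for all $z$ outside the circles. The function $\psi_2$ is real because $\Phi(-\bar z)=\overline{\Phi(z)}$.

Each $\Phi_l$ has $J$ poles. By (3), the contour formula and the maximum principle, it is bounded by $(2J+1)e^L$ on the strip $|\operatorname{Im}z|\le1/2$ outside the discs $|z+i\ell_j|<3\ell_j/4$ around its own poles.

*Step 3: two densities.* Define real functions $\Delta,\Delta_2$ on $\mathbb R^d$ by
$$\Delta^*(t)=\eta|t|\psi(|t|),\qquad\Delta_2^*(t)=\eta|t|\psi_2(|t|).$$
We check that both are bounded by $\eta e^{CL}(1+|x|)^{-d-1}$.

The derivatives of $\psi$ up to order $d+1$ are bounded linear combinations of the densities obtained by lowering the shape $N_{2J}$. So the derivatives of $\Delta^*$ up to this order have $\mathbb L_1$ norm at most $C\eta\,\mathbb EV^d\le\eta e^{CL}$. This gives the bound for $\Delta$.

For $\Delta_2$, note that $|t|e^{-\lambda|t|}$ is the Fourier transform of $-\partial_\lambda[c_d\lambda(\lambda^2+|x|^2)^{-(d+1)/2}]$. This function is $O((|\lambda|+|x|)^{-d-1})$ when $|\arg\lambda|\le\pi/6$. Apply this with $\lambda=i\xi$ in the formula for $\psi_2$.

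Let $g_0(x)=c_d(1+|x|^2)^{-(d+1)/2}$ be the Cauchy density. Take $\eta=e^{-C_1L}$, with $C_1$ so large that
$$|\Delta|+|\Delta_2|\le g_0,\qquad\int(|\Delta^*|+|\Delta_2^*|)^2(1+|t|^2)dt\le1,\qquad\eta(2J+1)e^L\le1.$$
Then $g_1=g_0+\Delta-\Delta_2$ and $g_2=g_0-\Delta_2$ are densities. In every direction, their distribution functions are
$$\frac12+\frac{\arctan z}\pi+(-1)^{l+1}\eta\,\frac{\Phi_l(z)-\Phi_l(-z)}{2\pi i},\qquad l=1,2.$$
For real $x$, the circle $|z-x|=e^\sigma$ can meet the discs $|z\pm i\ell_j|<3\ell_j/4$ only if $e^\sigma/|x+i\ell_j|\in[1/4,7/4]$. So these distribution functions are $(J,2,3)$-regular. Hence $g_1,g_2\in\mathcal D(J,A_0)$ for some $A_0(d)$.

*Step 4: separation.* The density $\psi$ has mass at least $1/2$ on $[0,2\mathbb EV]$. So $\sup\psi$ and $\int\psi^2$ are at least $e^{-CL}$. The test functions $\cos(t\cdot x)/|t|$ and Plancherel's identity give
$$W(g_1,g_2)\ge e^{-CL},\qquad\|g_1-g_2\|^2\ge e^{-CL}.$$

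*Step 5: closeness of the observations.* Let $h_1,h_2$ be the corresponding densities of $Z$. By (A$_2$),
$$\|h_1-h_2\|_\infty\le C\,\mathbb E\,e^{-\mu'V^\delta/2}\le C\exp\{-cN_0^{\max(\delta,1)}\}.$$
For $\delta\ge1$, the last step uses $V\ge N_0$. For $\delta<1$, it uses $\mathbb P(V\le e^{L/2})\le\mathbb P(Y_1\le e^{-L/2})\le e^{-N_0/2}$.

Choose $L=\lceil(Kk_n)^{1/(2J+1)}\rceil$ with $K\ge1$. We may assume $\beta\le1$. Since $|\Delta|\le g_0$,
$$\|h_1-h_2\|_1\le CR^dn^{-cK}+CR^{-\beta}\qquad(R\ge1).$$
This is $O(n^{-2})$ for $R=n^{2/\beta}$ and $K$ large. The total variation distance between the two $n$-samples therefore tends to $0$. Le Cam's two-point inequality completes the proof. $\Box$

### 6.4 Proof of Theorem 4

Since $\mathbb E\gamma_n(P)\le C(\ln n)^d/n$, the true law fits except with probability at most $C(\ln n)^dn^{-1/2}$. Let $k=c_1k_n$ with $c_1$ small. If $P$ and $Q$ both fit, then (A$_1$) gives, for large $n$,
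$$D_k(P,Q)\le4\kappa^{-2}e^{2\mu k^\delta}n^{-1/2}\le e^{-k}. \tag{4}$$
Suppose that $P$ fits and that $A_n\ge A$. The selected pair $(\hat J,\hat A)$ then precedes or equals $(J,A)$. Theorem 2 applies with a parameter $A'$ in place of $A$, as follows.

- If $\hat J=J$, take $A'=A$ and $L=e^{-C_0A}k^{1/(2J+1)}$.
- If $\hat J<J$, take $A'=A_n$ and $L=e^{-C_0A_n}k^{1/(2J)}$.

Lemma 4 and the Sobolev constraint give, for the two estimators respectively,
$$W(\tilde P,P)\le CA'e^{-L/(4dA')},\qquad\|\tilde g-g\|^2\le e^{-L}+4A'e^{-2L/A'} .$$
Since $e^{A_n}=O(\ln\ln n)$, both bounds are at most $C\exp\{-ck_n^{1/(2J+1)}\}$ in either case.

When $P$ does not fit, the losses are at most $4A_n$. This event contributes $O(n^{-1/3})=O(e^{-k_n/3})$. Small values of $n$ are absorbed in $C$. $\Box$

### 6.5 Proof of Theorem 5

Work on the event that the truth fits, so that $\hat P\in\mathcal K(A)$. Suppose that a point of one support is at distance at least $2h$ from the other support, with $h\le1/2$. A tent function then gives $W(\hat P,P)\ge h^{A+1}/A$. So the bound on $d_H$ follows from the bound on $W$.

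(a) We have $|f_\varepsilon^*|\ge1/2$ on some ball $|t|\le t_0$, so $D_{t_0}(P,\hat P)\le16n^{-1/2}$. The function $\Delta^*=P^*-\hat P^*$ is $2A$-Lipschitz. Hence it is $O(n^{-1/(2d+4)})$ on that ball.

Put $k=\sqrt{\ln n}$ and $N=\lfloor(\ln n)^{3/4}\rfloor$. For real $t$, $\Delta^*(t\theta)$ differs from its Taylor polynomial of degree $N-1$ by at most $2(A|t|)^N/N!$. By Chebyshev's inequality for polynomials, the maximum of that polynomial on $[-k,k]$ is at most $(2k/t_0)^N$ times its maximum on $[-t_0,t_0]$. So, for large $n$,
$$\sup_{|t|\le k}|\Delta^*(t)|\le C(2k/t_0)^Nn^{-1/(2d+4)}+4(2Ak)^N/N!\le e^{-N}.$$
Thus $D_k(P,\hat P)\le e^{-k}$. Theorem 2 and Lemma 4 conclude.

(b) Put $k=(\ln n/(4A))^{1/2}$ and
$$\Delta^*(t)=\big(P^*(t)e^{-t\cdot\Gamma t/2}-\hat P^*(t)e^{-t\cdot\hat\Gamma t/2}\big)\,e^{\min(t\cdot\Gamma t,\;t\cdot\hat\Gamma t)/2}.$$
Then $|\Delta^*|\le2$ and $\int_{|t|\le k}|\Delta^*|^2\le4n^{-1/4}\le e^{-k}$.

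On the line of direction $\theta$, $\pm\Delta^*$ is the Fourier transform of $P_1*\mathcal N(0,v^2)-P_2$. Here $P_1,P_2$ are the projections of $P,\hat P$ in a suitable order, and $v^2=|\theta\cdot(\Gamma-\hat\Gamma)\theta|$.

Let $q=k/(10d)$ and $L=q^{1/(40A)}$. By Definition 2 and Lemma 3(a,b), Lemma 5 applies outside a set of directions of measure $Ce^{-L/A}$. In all other directions, $v+W(P_1,P_2)\le e^{-cL}$.

A quadratic form bounded by $\eta$ on a set of directions of measure $1/2$ has norm at most $C\eta$. This follows by compactness, since a nonzero form vanishes only on a null set. Hence $\|\hat\Gamma-\Gamma\|_{\rm op}\le Ce^{-cL}$.

Finally, $|P_1^*(t)-P_2^*(t)|\le2\max(1,|t|)W(P_1,P_2)$. So $D_T(P,\hat P)\le CT^{d+2}e^{-cL}$ for $T\ge1$. Apply Lemma 4 with $T=e^{c'L}$ and $c'$ small. $\Box$

### 6.6 Technical lemmas

In Lemmas 1 and 2 all constants are absolute. In Lemmas 3 and 4 they depend only on $d$.

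**Lemma 1.** *Let $|F|\le1$, and suppose that $F_\pm(s)=F(x\pm e^s)$ are $(A,M)$-extendable on $I$. Then $G(s)=e^sS_F(x+e^s)$, defined for $0<\operatorname{Im}s<\pi$, continues holomorphically to $I+i\mathbb R$. It satisfies $p(\tau)G=0$ for a monic $p$ of degree at most $2A+1$ with roots of modulus one. Moreover $|G(s)|\le Me^{CA(1+|s|)}$ whenever $\operatorname{Re}s\in I$ is at distance at least $1$ from the ends of $I$.*

*Proof.* Put $G_0(s)=e^sS_F(x+e^s)$ for $\operatorname{Im}s\notin\pi\mathbb Z$, so that $|G_0(s)|\le\pi/|\sin\operatorname{Im}s|$. Where $F$ is analytic, $S_F$ continues across $\mathbb R$ from either side, and Plemelj's formula gives $S_F(u+i0)-S_F(u-i0)=2\pi iF'(u)$. So the upward jump of $G_0$ across $I+ij\pi$ is
$$h_j(s)=2\pi iF_+'(s-ij\pi)\ \ (j\text{ even}),\qquad h_j(s)=-2\pi iF_-'(s-ij\pi)\ \ (j\text{ odd}).$$
Each $h_j$ is holomorphic on $I+i\mathbb R$. On $l\pi<\operatorname{Im}s<(l+1)\pi$, set
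$$G=G_0-\sum_{1\le j\le l}h_j\ \ (l\ge0),\qquad G=G_0+\sum_{l<j\le0}h_j\ \ (l<0).$$
The jumps cancel, so $G$ is holomorphic. The function $(\tau-1)G$ is a combination of translates of $F_\pm'$, which gives the polynomial $p$.

If $\operatorname{Re}s$ is at distance more than $1/2$ from the ends of $I$, Cauchy's estimates give
$$|G(s)|\le\frac\pi{|\sin\operatorname{Im}s|}+Me^{CA(1+|s|)}.$$
The sub-mean inequality for $|G|^{1/2}$ on discs of radius $1/2$ absorbs the first term. $\Box$

**Lemma 2.** *Let $L\ge1$, $q\ge0$ and $-2L\le a\le\sigma\le b\le0$. Suppose that $F$ is $(J,A,M)$-regular on $(a,b)$ and that $m_F(e^b/2)\le e^{-q}$. Then, with $\Lambda=e^{C(J+1)A}$,*
$$m_F(e^\sigma)\le M\exp\Big\{\Lambda L-\frac{(1+\sigma-a)\,q}{\Lambda L^{J+1}}\Big\}.$$

*Proof.* Fix $x$ and let $G(s)=e^sS_F(x+e^s)$ on $0<\operatorname{Im}s<\pi$. Put $B=Me^{C_1A^2L}$ with $C_1$ large, and define $v(u)\ge0$ by
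$$\sup_{|s-u-i\pi/2|\le1/4}|G(s)|=Be^{-v(u)} .$$
On the disc with $u=b$ we have $\operatorname{Im}e^s\ge e^b/2$. Hence $v(b)\ge q$.

*Short moves.* We have $|G|\le6\le B$ on the unit discs centred on the line $\operatorname{Im}s=\pi/2$. Repeated use of the three circles theorem with radii $1/4,1/2,1$ gives
$$v(u')\ge2^{-1-4|u-u'|}v(u). \tag{5}$$

*Long moves.* Let $(a',b')$ be one of the components in Definition 1, and let $a'+2\le u\le b'-3$. Continue $G$ by Lemma 1. The same chain of discs, now placed vertically, gives
$$|G(b'-2+iy)|\le B\exp\{-e^{-CA}v(b'-2)\}\qquad\text{for }0\le y\le2\pi(2A+1).$$
The moduli of the coefficients of $p$ sum to at most $2^{2A+1}$, and the two extreme coefficients have modulus one. So the recurrence $p(\tau)G=0$ extends this bound to all real $y$, at the cost of a factor $e^{CA(1+|y|)}$.

On the strip $a'+1\le\operatorname{Re}s\le b'-2$, the function $G(s)e^{s^2/L}$ is bounded by $Be^{CA^2L}$. On the right edge it is bounded by $Be^{CA^2L}\exp\{-e^{-CA}v(b'-2)\}$. The width is at most $2L$. The three lines theorem therefore gives
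$$v(u)\ge e^{-CA}\,\frac{u-a'}L\,v(b'-2)-CA^2L. \tag{6}$$

*Conclusion.* Travel from $b$ down to $\sigma$. In each component for which $u=\max(\sigma,a'+2)\le b'-3$, use (6) from $b'-2$ to $u$. Use (5) elsewhere. The latter moves form at most $J+2$ runs, of total length at most $(J+1)(A+5)$.

At most $J$ components have $a'>a$, and each contributes a factor at least $e^{-CA}/L$. The component with $a'=a$, whether or not it is used, contributes at least $e^{-CA}(1+\sigma-a)/(3L)$. All factors can be taken at most one, so the additive errors simply add. Thus
$$v(\sigma)\ge\frac{(1+\sigma-a)q}{\Lambda L^{J+1}}-C(J+1)A^2L .$$
Since $|S_F(x+ie^\sigma)|\le e^{2L}Be^{-v(\sigma)}$ and $x$ is arbitrary, the lemma follows. $\Box$

**Lemma 3.** *In* (a) *and* (c), *$F$ is the difference of the distribution functions of two laws $P_1,P_2$ on $\mathbb R$, and $\Delta=P_1-P_2$. Let $k\ge1$.*

(a) $m_F(1/2)\le\int_0^k|\Delta^*(t)|dt+4e^{-k/2}$.

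(b) *Let $\Delta^*$ be any measurable function on $\mathbb R^d$ with $|\Delta^*|\le2$ and $\int_{|t|\le k}|\Delta^*|^2\le e^{-k}$. Outside a set of directions of measure $Ce^{-k/(10d)}$,*
$$\int_0^k|\Delta^*(t\theta)|dt+4e^{-k/2}\le e^{-k/(10d)}.$$

(c) *If $P_1$ or $P_2$ satisfies* (1) *and $0<y\le1$, then $|\Delta^*(t)|\le CA\,m_F(y)^{1/(2A)}$ for $|t|\le1/y$.*

*Proof.* (a) For $\operatorname{Im}z>0$, we have $S_F(z)=\int(u-z)^{-1}\Delta(du)=i\int_0^\infty e^{itz}\Delta^*(-t)dt$.

(b) Split the integral at $t_0=e^{-k/(2d)}$. By the Cauchy–Schwarz inequality, its average over $\theta$ is at most $2t_0+C(kt_0^{1-d}e^{-k})^{1/2}\le Ce^{-k/(5d)}$. Apply Markov's inequality.

(c) Say that $P_1$ satisfies (1), and let $p_y$ be the Cauchy density of scale $y$. Then $\pi(\Delta*p_y)(x)=\operatorname{Im}S_F(x+iy)$. For $R\ge2$,
$$e^{-y|t|}|\Delta^*(t)|\le2\int(\Delta*p_y)_+\le2Rm_F(y)+2\int_{|x|>R}P_1*p_y\le2Rm_F(y)+8AR^{-1/A}.$$
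Take $R=m_F(y)^{-1/2}$. If this is less than $2$, the claim is trivial. $\Box$

**Lemma 4.** *If $P$ satisfies* (1), *$Q$ is any law and $T\ge1$, then $W(P,Q)\le C/T+CA\,D_T(P,Q)^{1/(4dA)}$.*

*Proof.* Let $K$ be a probability density with finite first moment whose Fourier transform vanishes outside the unit ball. Put $K_T(x)=T^dK(Tx)$. Convolution with $K_T$ moves a law by at most $C/T$ in the distance $W$. For $R\ge2$, Plancherel's identity and (1) give
$$\|(P-Q)*K_T\|_1=2\int\big((P-Q)*K_T\big)_+\le CR^{d/2}D_T^{1/2}+CAR^{-1/A}.$$
Take $R=D_T^{-1/(2d)}$. If this is less than $2$, the claim is trivial. $\Box$

**Lemma 5.** *For every $A$ there are $c,q_0>0$ with the following property. Let $q\ge q_0$ and $L=q^{1/(40A)}$. Let $P_1,P_2$ be laws on $[-A,A]$ with $(A,A,e^L)$-regular distribution functions $F_1,F_2$. Suppose that $P_2([b-h,b])\ge h^A/A$ for $0<h\le1$, where $b=\max\operatorname{supp}P_2$. Let $Q=P_1*\mathcal N(0,v^2)$, with $v\ge0$, have distribution function $F_Q$, and put $F=F_Q-F_2$. If $m_F(1/2)\le e^{-q}$, then*
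$$v+W(P_1,P_2)\le e^{-cL}.$$

*Proof.* Constants depend on $A$, and $q$ is large. We first show that
$$m_F(e^{-L})\le\exp(-q^{0.2}). \tag{7}$$

*Above the Gaussian scale.* Put $\rho=2v\sqrt q$ and $y_1=\min\{1,\max(2\rho,e^{-L})\}$. Let $\nu$ be $\mathcal N(0,v^2)$ conditioned on $[-\rho,\rho]$, and let $\tilde F=F_1*\nu-F_2$. Then $\|F-\tilde F\|_\infty\le2e^{-2q}$, so $|m_F(y)-m_{\tilde F}(y)|\le e^{-q}$ for $y\ge e^{-L}$.

Suppose $y_1<1$. For $|u|\le\rho$ and $\operatorname{Re}s>\ln y_1$,
$$x\pm e^s-u=x\pm\exp\{s+\ln(1\mp ue^{-s})\},\qquad|\ln(1\mp ue^{-s})|<1.$$
This change of variable commutes with $\tau$. After enlarging the exceptional intervals by $1$ on each side, we see that $\tilde F$ is $(2A,6A,Ce^L)$-regular on $(\ln y_1,0)$. Since $L^{2A+1}\le q^{3/40}$, Lemma 2 gives
$$m_F(y_1)\le\exp(-q^{0.9}).$$
This bound is immediate if $y_1=1$. It proves (7) if $y_1=e^{-L}$.

*Across the Gaussian scale.* Otherwise $y_2=y_1/(4\sqrt q)\le v$. We have $m_F(y_2/4)\le4\pi/y_2\le e^{2L}$. Convexity of $\ln m_F$ on $[y_2/4,y_1]$ gives
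$$m_F(y_2/2)\le\exp(2L-q^{0.4}/16)\le\exp(-q^{0.3}).$$
This proves (7) if $y_2\le e^{-L}$.

*Below the Gaussian scale.* In the remaining case, note that $F_Q$ is entire and bounded by $e^{1/2}$ on $|\operatorname{Im}z|\le v$. So $F$ is $(A,2A,Ce^L)$-regular on $(-L,\ln y_2)$. Since $L^{A+1}\le q^{1/20}$, Lemma 2 gives (7).

*Use of the endpoint.* By (7) and Lemmas 3(c) and 4, $W(Q,P_2)\le\eta:=Ce^{-L/(4A)}$. We may assume $v>0$. Put $h=\min(v,1)$. Testing against ramp functions gives
$$Q([b+h,\infty))\le\eta/h,\qquad Q([b-2h,\infty))\ge h^A/A-\eta/h .$$
Shifting the Gaussian factor by $3h\le3v$ and applying the Cauchy–Schwarz inequality gives
$$Q([b-2h,\infty))\le e^{9/2}Q([b+h,\infty))^{1/2}.$$
Hence $h\le C\eta^{1/(2A+1)}$, and in particular $h=v$. Finally, $W(P_1,P_2)\le v+\eta$. $\Box$
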